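\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Pet}{\operatorname{Pet}}
\newcommand{\Proj}{\operatorname{Proj}}

\begin{document}

\title[Toric degenerations of Peterson varieties]
{NEWTON--OKOUNKOV BODIES AND TORIC DEGENERATIONS OF PETERSON VARIETIES}
\author{Claude}
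\date{Autonomous unpublished manuscript}

\keywords{Hessenberg varieties, Newton--Okounkov bodies, standard monomials}

\begin{abstract}
Abe, DeDieu, Galetto and Harada began the computation of Newton--Okounkov
bodies of Hessenberg varieties with the two-dimensional Peterson variety.
We carry it out for the Peterson varieties of type $A$ in every dimension, and
more generally for the Hessenberg variety of any regular matrix with Hessenberg
function $(2,3,\ldots,n,n)$. The body is a linear image of the part of a
permutohedron lying in a Weyl chamber of the Levi subgroup attached to the
matrix. The value semigroup is finitely generated, so each of these varieties
has a flat degeneration to an irreducible toric variety.

The proof gives an explicit basis of the sections of every line bundle
restricted from the flag variety, dominant or not. The basis consists of products
of Pl\"ucker coordinates, and it is indexed by monomials cut into columns.
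\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $V$ be a complex vector space of dimension $n\ge2$ with a regular operator
$x$, that is, an operator with a cyclic vector. We write its characteristic
polynomial as
\[
\gamma(x)=\prod_{b=1}^r(x-z_b)^{n_b},\qquad z_b\ne z_c\ \text{ for }b\ne c,
\]
and identify $V$ with the algebra
\[
\C[x]/(\gamma)=\bigoplus_{b=1}^r\C[y_b]/(y_b^{n_b}),\qquad y_b=x-z_b .
\]
The coordinates of $\R^n$ are divided into consecutive {\it blocks} of sizes
$n_1,\ldots,n_r$, and $W_\gamma=S_{n_1}\times\cdots\times S_{n_r}$ permutes each
block. We put $\varpi_i=(1^i,0^{n-i})$ and $|\lambda|=\lambda_1+\cdots+\lambda_n$.
For $\lambda,\mu\in\R^n$, the relation $\mu\le\lambda$ means
\[
|\mu|=|\lambda|\quad\text{and}\quad
\mu_1+\cdots+\mu_k\le\lambda_1+\cdots+\lambda_k\quad(1\le k<n).
\]
The weakly decreasing rearrangement of $\mu$ is denoted by $\mu^+$.
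If $\lambda=\lambda^+$, then by Rado's theorem \cite{Ra} the permutohedron
$P(\lambda)={\rm conv}(S_n\lambda)$ equals $\{\mu\in\R^n\mid\mu^+\le\lambda\}$.

\subsection{Regular Hessenberg varieties of Peterson type}
We study the variety of complete flags
\[
X_\gamma=\{\,F_1\subset\cdots\subset F_n=V\mid xF_i\subset F_{i+1},\ 1\le i<n\,\}.
\]
It is the Hessenberg variety of $x$ for the function $(2,3,\ldots,n,n)$.
For $\gamma=x^n$ it is the {\it Peterson variety} $\Pet_n$, which occurs in the
quantum cohomology of flag varieties \cite{Ko,Ri}.
The tautological bundles ${\mathcal F}_i$ define line bundles
\[
L_\lambda=\bigotimes_{i=1}^n({\mathcal F}_i/{\mathcal F}_{i-1})^{\otimes(-\lambda_i)},
\qquad\lambda\in\Z^n,
\]
which are ample when $\lambda_1>\cdots>\lambda_n$. We need two known facts.

\begin{Proposition}[\cite{Pr}, and Sections 2 and 3 in \cite{AFZ}]\label{known1}
The variety $X_\gamma$ is irreducible of dimension $n-1$. It is the zero scheme,
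reduced and of the expected codimension, of a section of a vector bundle on the
flag variety. This bundle does not depend on $\gamma$.
\end{Proposition}

\begin{Proposition}[\cite{DPS}]\label{known2}
If $\gamma$ has simple roots, then $X_\gamma$ is the smooth toric variety of the
fan of Weyl chambers, for the diagonal torus modulo scalars.
\end{Proposition}

In the second case the polytope of an ample $L_\lambda$ is $P(\lambda)$. When
$\gamma$ has multiple roots, the dense torus is replaced by a commutative group
with a unipotent factor. The variety $\Pet_n$ is singular for $n\ge3$ and is not
normal for $n\ge4$ \cite{IY}. The polytope which we attach to $X_\gamma$ is the
following one.

\begin{Definition}[\cite{HMSS}]
For $\lambda=\lambda^+$, the {\it partitioned weight polytope} is
\[
P_\gamma(\lambda)=\{\mu\in P(\lambda)\mid\mu\text{ is weakly decreasing in each block}\}.
\]
\end{Definition}

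It is known from \cite{HMSS,BC} that $X_\gamma$ has the same rational cohomology
ring as the toric orbifold of $P_\gamma(\lambda)$, for $\lambda$ strictly
decreasing. Abe and Zeng \cite{AZ} constructed a morphism from the Peterson variety
to this orbifold. Here we relate the two varieties by a degeneration.

\subsection{Newton--Okounkov bodies}
Newton--Okounkov bodies \cite{KK,LM} extend the polytope of a toric variety to
other polarized varieties. They need not be polytopes, and the underlying
semigroup need not be finitely generated. When it is, one obtains a toric
degeneration \cite{An}. Abe, DeDieu, Galetto and Harada \cite{ADGH} raised the
problem of computing these bodies for Hessenberg varieties. They constructed flags
of subvarieties by intersecting with Schubert varieties, determined the volumes,
and computed some bodies of the surface $\Pet_3$ as a first case. We know of no
such computation, and of no toric degeneration, for $\Pet_n$ with $n\ge4$.

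To state the result, write an element of $V$ as
\[
f=\sum_{b=1}^r\sum_{j=0}^{n_b-1}h_{b,j}\,y_b^j .
\]
In Section \ref{orbit} we identify $H^0(X_\gamma,L_\lambda)$ with a space
$R_\lambda$ of Laurent polynomials in the $h_{b,j}$. List the variables as
$h_{1,0},\ldots,h_{1,n_1-1},h_{2,0},\ldots$, and write $h^m$ for the monomial with
exponent $m\in\Z^n$. Its {\it height} is $\hgt(h^m)=\sum j\,m_{b,j}$.

\begin{Definition}\label{order}
We put $h^m\succ h^{m'}$ if $\hgt(h^m)>\hgt(h^{m'})$, or if the heights are equal
and the last nonzero entry of $m-m'$ is negative. For a Laurent polynomial
$s\ne0$, let $\ini(s)$ be its largest monomial, taken without the coefficient.
\end{Definition}

This total order is compatible with multiplication, so
$\ini(ss')=\ini(s)\ini(s')$. The value semigroup and the Newton--Okounkov body are
\begin{align*}
\Gamma_\lambda&=\{(k,m)\mid k\ge0,\ h^m=\ini(s)\text{ for some }0\ne s\in R_{k\lambda}\},\\
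\Delta_\lambda&=\overline{{\rm conv}}\,\{m/k\mid(k,m)\in\Gamma_\lambda,\ k\ge1\}.
\end{align*}
Finally, let $\phi:\R^n\to\R^n$ be the linear isomorphism whose $b$-th block is
\begin{equation}\label{phi}
\phi(m)_b=\sum_{j=0}^{n_b-1}\frac{m_{b,j}}{n_b-j}\,(1^{n_b-j},0^j).
\end{equation}

\begin{Theorem}\label{main}
Let $\lambda\in\Z^n$ satisfy $\lambda_1>\cdots>\lambda_n\ge0$.
\begin{itemize}
\item[a)] The semigroup $\Gamma_\lambda$ is finitely generated, and
$\Delta_\lambda=\phi^{-1}(P_\gamma(\lambda))$.
\item[b)] There is a flat projective family over ${\mathbb A}^1$ with fiber
$X_\gamma$ over every $t\ne0$, and with the reduced and irreducible toric variety
$X_0=\Proj\C[\Gamma_\lambda]$ as the fiber over $0$.
\item[c)] The normalization of $X_0$ is the toric variety of $P_\gamma(\lambda)$
for a lattice which contains the root lattice with index $n_1!\cdots n_r!$.
\end{itemize}
\end{Theorem}

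The semigroup itself is determined in Theorem \ref{basis}. For $\Pet_n$ we show
in Section \ref{nil} that $\Delta_\lambda$ is also the body of a flag of Schubert
intersections, and we list its defining inequalities. Other Hessenberg functions
and other Lie types are not treated in this paper.

\begin{Remark}
Several ingredients have earlier sources. The Toeplitz coordinates on the open
cell of $\Pet_n$ are standard \cite{Ri}. In these coordinates the $\tau$-functions
of the nilpotent Toda lattice are rectangular Schur polynomials \cite{CK}.
B\u{a}libanu \cite{Ba} studied the coordinate rings of the Peterson variety by
restricting sections to this cell. Taking diagonal terms of minors is the method
of the Gelfand--Tsetlin degeneration \cite{KM}. Our products of minors resemble
the $k$-split polynomials of Lapointe and Morse \cite{LaMo}, and Lemma
\ref{insert} is an analogue of their factorization by $k$-rectangles.
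They cut a partition starting from its largest part. We start from the smallest
part and include the zero parts, which is what detects the line bundle.
\end{Remark}

\section{The centralizer orbit and the Pl\"ucker coordinates}\label{orbit}
In this section we write the sections of $L_\lambda$ as functions of $f$, and find
the initial monomials of the Pl\"ucker coordinates.

\subsection{Sections as functions}
The group of units $V^\times$ is defined by $h_{b,0}\ne0$ for all $b$. For
$f\in V^\times$, the vectors $f,xf,\ldots,x^{n-1}f$ form a basis, and
\[
F_i(f)=\langle f,xf,\ldots,x^{i-1}f\rangle
\]
is the only flag in $X_\gamma$ with $F_1=\C f$. Thus $V^\times/\C^\times$ is an
open subset of $X_\gamma$, and it is dense by Proposition \ref{known1}.
The vector $x^{i-1}f$ trivializes the pullback of
${\mathcal F}_i/{\mathcal F}_{i-1}$ to $V^\times$. We obtain an injective map
\[
H^0(X_\gamma,L_\lambda)\longrightarrow\C[V^\times],
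\]
and we denote its image by $R_\lambda$. Its elements are homogeneous of degree
$|\lambda|$, and $R_\lambda R_\mu\subset R_{\lambda+\mu}$. The ring $\C[V^\times]$
is spanned by the monomials
\[
\M=\{h^m\mid m\in\Z^n,\ m_{b,j}\ge0\text{ for }j\ge1\}.
\]

\begin{Lemma}\label{incl}
If $\mu,\lambda\in\Z^n$ and $\mu\le\lambda$, then $R_\mu\subset R_\lambda$.
\end{Lemma}
\begin{proof}
On $X_\gamma$ the operator $x$ induces a map
${\mathcal F}_i/{\mathcal F}_{i-1}\to{\mathcal F}_{i+1}/{\mathcal F}_i$.
This is a section $q_i$ of $L_{\alpha_i}$, where $\alpha_i$ is the $i$-th simple
root. It sends $x^{i-1}f$ to $x^if$, so its image in $R_{\alpha_i}$ is the function
$1$. The vector $\lambda-\mu$ is a sum of simple roots, and we multiply by the
corresponding product of the $q_i$.
\end{proof}

\subsection{Initial monomials}
We index the Pl\"ucker coordinates in a way adapted to their diagonal terms.

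\begin{Definition}
A {\it column} of length $\ell$ for a block of size $d$ is a sequence of integers
$0\le\kappa_0\le\cdots\le\kappa_{\ell-1}\le d-\ell$. The empty column is allowed.
\end{Definition}

A column corresponds to the $\ell$-element subset $\{\kappa_c+c\}$ of
$\{0,\ldots,d-1\}$. Let $C=(C_1,\ldots,C_r)$ consist of one column for each block,
with lengths $\ell_b$ and associated subsets $I_b$. Put $\ell=\sum\ell_b$.
We define $p_C$ as the coefficient of $\bigwedge_b\bigwedge_{i\in I_b}y_b^i$ in
$f\wedge xf\wedge\cdots\wedge x^{\ell-1}f$. It is a Pl\"ucker coordinate of
$F_\ell(f)$, so $p_C\in R_{\varpi_\ell}$.

\begin{Proposition}\label{diag}
We have $p_C\ne0$ and
\[
\ini(p_C)=\prod_{b=1}^r\ \prod_{\kappa\text{ an entry of }C_b}h_{b,\kappa}.
\]
\end{Proposition}
\begin{proof}
Let $c_J$, for $J=(J_1,\ldots,J_r)$, be the Pl\"ucker coordinates of
$1\wedge x\wedge\cdots\wedge x^{\ell-1}$. Multiplication by $f$ preserves the
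blocks and has the matrix $(h_{b,i-j})$ on the $b$-th block, where $h_{b,j}=0$
for $j<0$. Hence
\[
p_C=\sum_{J:\ |J_b|=\ell_b}c_J\prod_{b=1}^r\det(h_{b,i-j})_{i\in I_b,\,j\in J_b}.
\]
All monomials in the term $J$ have height
$\sum_b\bigl(\sum_{i\in I_b}i-\sum_{j\in J_b}j\bigr)$. This is maximal only for
$J_b=\{0,\ldots,\ell_b-1\}$. The coefficient $c_J$ of that term is nonzero,
because polynomials of degree less than $\ell$ map isomorphically onto
$\bigoplus_b\C[y_b]/(y_b^{\ell_b})$.

It remains to treat one determinant $\det(h_{\kappa_c+c-a})_{0\le c,a<\ell_b}$,
where we drop the index $b$ from the variables. Its diagonal term is
$\prod h_{\kappa_c}$. Consider a nonzero term
$\prod h_{\kappa_c+c-\sigma(c)}$ with $\sigma\ne1$, and let $e$ be the largest
index moved by $\sigma$. Then $\sigma(e)<e$. Cancel the common factors with $c>e$.
The remaining diagonal factors have indices at most $\kappa_e$, while the other
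term still contains a variable of index $\kappa_e+e-\sigma(e)>\kappa_e$.
The two terms have equal heights, so the diagonal term is strictly larger.
\end{proof}

For $\ell=n$ the coordinate $p_C$ is a nonzero constant times
\[
\delta=\prod_{b=1}^rh_{b,0}^{\,n_b}.
\]
It trivializes $L_{\varpi_n}$, and therefore $\delta^{\pm1}\in R_{\pm\varpi_n}$.

\section{The shape of a monomial}
Here we factor each monomial into initial monomials of Pl\"ucker coordinates, and
count the monomials according to the lengths of the factors.

\subsection{One block}
Fix a block of size $d$, with variables $h_0,\ldots,h_{d-1}$. Write a monomial as
$u=h_{j_1}\cdots h_{j_k}$ with $j_1\le\cdots\le j_k$.

\begin{Definition}
If $k\ge1$, let $\ell_1\ge1$ be the largest $\ell\le k$ with $j_\ell+\ell\le d$,
and put $C^1=(j_1,\ldots,j_{\ell_1})$. Remove these factors and repeat until
nothing is left. The resulting columns $C^1,\ldots,C^s$, of lengths
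$\ell_1,\ldots,\ell_s$, form the {\it column decomposition} of $u$. We put
$\ell_0=d$, and $\ell_t=0$ for $t>s$.
\end{Definition}

\begin{Lemma}\label{char}
Column decompositions are exactly the sequences $C^1,\ldots,C^s$ of nonempty
columns such that $\ell_1\ge\cdots\ge\ell_s$ and
\begin{equation}\label{window}
\text{all entries of $C^t$ lie in }[\,d-\ell_{t-1},\,d-\ell_t\,]\qquad(1\le t\le s).
\end{equation}
\end{Lemma}
\begin{proof}
In a column decomposition the entries of $C^t$ are at most $d-\ell_t$.
For $t\ge2$, the first entry $j$ of $C^t$ could not be appended to $C^{t-1}$.
Thus $j+\ell_{t-1}+1>d$, which gives (\ref{window}) and $\ell_t\le\ell_{t-1}$.

Conversely, (\ref{window}) makes the concatenation of the columns weakly
increasing. It also shows that no entry of a later column can be appended to
$C^t$. Since $j_\ell+\ell$ increases with $\ell$, the procedure returns the
given columns.
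\end{proof}

The {\it type} of $u$ is the weakly decreasing vector
\[
\tp(u)=\sum_{t=1}^s(1^{\ell_t},0^{d-\ell_t})\in\Z^d_{\ge0}.
\]

\begin{Lemma}\label{count}
For each weakly decreasing $\mu\in\Z^d_{\ge0}$, the number of monomials of type
$\mu$ is the size of the orbit $S_d\mu$.
\end{Lemma}
\begin{proof}
The type determines the lengths, since $\ell_t$ is the number of entries of $\mu$
that are at least $t$. By Lemma \ref{char}, the column $C^t$ is an arbitrary
multiset of size $\ell_t$ from a set of $\ell_{t-1}-\ell_t+1$ values. The number
of monomials is therefore
\[
\prod_{t=1}^s\binom{\ell_{t-1}}{\ell_t}=\frac{d!}{\prod_{t=0}^s(\ell_t-\ell_{t+1})!}.
\]
The value $t$ occurs $\ell_t-\ell_{t+1}$ times in $\mu$, so this is $|S_d\mu|$.
\end{proof}

The type is not additive in general. It is additive when one factor is the
largest column of its length.

\begin{Lemma}\label{insert}
For $1\le\ell\le d$ we have
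$\tp(u\,h_{d-\ell}^{\,\ell})=\tp(u)+(1^\ell,0^{d-\ell})$.
\end{Lemma}
\begin{proof}
Choose $t\ge0$ with $\ell_t\ge\ell>\ell_{t+1}$. Add $\ell$ copies of $d-\ell$ to
the possibly empty column $C^{t+1}$, and sort the result. All its entries lie in
$[d-\ell_t,d-\ell_{t+1}]$. At least $\ell$ of them are at most $d-\ell$, and fewer
than $\ell$ of them are smaller than $d-\ell$. Hence the first $\ell$ entries lie
in $[d-\ell_t,d-\ell]$, and the last $\ell_{t+1}$ entries lie in
$[d-\ell,d-\ell_{t+1}]$. Replace $C^{t+1}$ by these two columns, omitting the
second if it is empty. By Lemma \ref{char}, this gives the column decomposition of
$u\,h_{d-\ell}^{\,\ell}$.
\end{proof}

\begin{Example}
Let $d=4$. The monomial $u=h_0h_2h_3$ has the columns $(0,2),(3)$, and its type is
$(2,1,0,0)$. The monomial $u\,h_1^3$ has the columns $(0,1,1),(1,2),(3)$, and its
type is $(3,2,1,0)$.
\end{Example}

\subsection{Several blocks}
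For a monomial $u$ with nonnegative exponents, let $\tp(u)\in\Z^n$ be the
concatenation of the types of its $r$ blocks. Lemma \ref{insert} gives
$\tp(u\delta)=\tp(u)+\varpi_n$. We use this identity to extend $\tp$ to all of
$\M$. Lemma \ref{insert} then holds in each block for every $u\in\M$.

\begin{Definition}
The {\it shape} of $u\in\M$ is $\sh(u)=\tp(u)^+$.
\end{Definition}

\begin{Proposition}\label{number}
For every $\lambda\in\Z^n$, the number of $u\in\M$ with $\sh(u)\le\lambda$ is
\[
N(\lambda)=\#\{\mu\in\Z^n\mid\mu^+\le\lambda\}.
\]
If $\lambda_n\ge0$, all these monomials have nonnegative exponents.
\end{Proposition}
\begin{proof}
Suppose that all entries of $\tp(u)$ are nonnegative, and choose $c\ge0$ such that
$u\delta^c$ has nonnegative exponents. The $b$-th block of $u\delta^c$ has at least
$c$ columns of length $n_b$, and such columns consist of zeros. Thus $\delta^c$
divides $u\delta^c$, and $u$ has nonnegative exponents. This proves the last
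assertion, because $\mu^+\le\lambda$ forces $\lambda_n\le\mu_i\le\lambda_1$ for
all $i$. These bounds also show that $N(\lambda)$ is finite.

Let $\mu\in\Z^n$ be weakly decreasing in each block. After a shift by a power of
$\delta$, Lemma \ref{count} shows that exactly $|W_\gamma\mu|$ elements of $\M$
have type $\mu$. Now sum over those $\mu$ with $\mu^+\le\lambda$. They represent
the $W_\gamma$-orbits in the set counted by $N(\lambda)$.
\end{proof}

\section{Standard monomials and the sections of line bundles}
In this section we determine the initial monomials of $R_\lambda$ for all
$\lambda\in\Z^n$. The count above is first matched with an Euler characteristic.
Lemma \ref{insert} then transfers the result from very positive weights to all
weights.

\begin{Definition}
Let $u$ have nonnegative exponents, and let $C^t=(C^t_1,\ldots,C^t_r)$ collect the
$t$-th columns of its blocks, some of which may be empty. The
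{\it standard monomial} of $u$ is $p_u=\prod_tp_{C^t}$. For general $u\in\M$ we put
$p_u=\delta^{-c}p_{u\delta^c}$, with $c\ge0$ minimal such that $u\delta^c$ has
nonnegative exponents.
\end{Definition}

For $u$ with nonnegative exponents, the total length of $C^t$ is the number of
entries of $\tp(u)$ that are at least $t$. Together with Proposition \ref{diag},
this gives
\begin{equation}\label{pu}
p_u\in R_{\sh(u)},\qquad\ini(p_u)=u\qquad\text{for all }u\in\M.
\end{equation}

\begin{Lemma}\label{large}
Let $\rho=\varpi_1+\cdots+\varpi_{n-1}$ and $\lambda\in\Z^n$. Then
$\dim R_{\lambda+k\rho}=N(\lambda+k\rho)$ for all sufficiently large $k$.
\end{Lemma}
\begin{proof}
Put $\lambda'=\lambda+k\rho$. For large $k$ this weight is strictly decreasing.
Since $L_\rho$ is ample, Serre's vanishing theorem also gives
$\dim R_{\lambda'}=\chi(X_\gamma,L_{\lambda'})$ for large $k$.
By Proposition \ref{known1}, the structure sheaf of $X_\gamma$ has a Koszul
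resolution whose terms do not depend on $\gamma$. We may therefore compute this
Euler characteristic when $\gamma$ has simple roots. By Proposition \ref{known2},
it is then the Euler characteristic of an ample line bundle on a smooth toric
variety. This equals the number of lattice points of the polytope $P(\lambda')$
(Chapter 9 in \cite{CLS}), which is $N(\lambda')$.
\end{proof}

\begin{Theorem}\label{basis}
For every $\lambda\in\Z^n$, the standard monomials $p_u$ with $u\in\M$ and
$\sh(u)\le\lambda$ form a basis of $R_\lambda$. In particular,
\[
\{\ini(s)\mid0\ne s\in R_\lambda\}=\{u\in\M\mid\sh(u)\le\lambda\},
\]
and $\dim H^0(X_\gamma,L_\lambda)=N(\lambda)$.
\end{Theorem}
\begin{proof}
By (\ref{pu}) and Lemma \ref{incl}, these $p_u$ lie in $R_\lambda$ and have
distinct initial monomials. They are therefore linearly independent, and there are
$N(\lambda)$ of them. Lemma \ref{large} now proves the theorem for the weight
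$\lambda+k\rho$ when $k$ is large. Fix such a $k\ge0$.

Let $0\ne s\in R_\lambda$ and $u=\ini(s)$. We claim that $\sh(u)\le\lambda$.
Arrange the $n$ positions so that the entries of $\tp(u)$ weakly decrease, keeping
the positions within each block in their original order. This is possible because
$\tp(u)$ weakly decreases in each block. Suppose that $\ell_b(i)$ of the first $i$
positions belong to the block $b$, and put
\[
u_i=\prod_{b:\ \ell_b(i)>0}h_{b,\,n_b-\ell_b(i)}^{\,\ell_b(i)}\qquad(1\le i<n).
\]
Each block of $u_i$ is a single column or is empty, so $p_{u_i}\in R_{\varpi_i}$.
By Lemma \ref{insert}, multiplication by $u_i$ adds $1$ to the type in exactly the
first $i$ positions of our arrangement. The type remains weakly decreasing along
the arrangement. Hence
\[
\sh\bigl(u\,(u_1\cdots u_{n-1})^k\bigr)=\sh(u)+k\rho .
\]
The monomial on the left is the initial monomial of
$s\,(p_{u_1}\cdots p_{u_{n-1}})^k\in R_{\lambda+k\rho}$. The theorem for
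$\lambda+k\rho$ gives $\sh(u)+k\rho\le\lambda+k\rho$, which is the claim.

The dimension of a finite-dimensional space of Laurent polynomials equals the
number of its distinct initial monomials. Thus $\dim R_\lambda\le N(\lambda)$,
and the theorem follows.
\end{proof}

\begin{Corollary}
The ring ${\mathcal R}=\bigoplus_{\lambda\in\Z^n}H^0(X_\gamma,L_\lambda)$ is
generated by the Pl\"ucker coordinates, the sections $q_1,\ldots,q_{n-1}$, and
$\delta^{-1}$.
\end{Corollary}
\begin{proof}
As a section of $L_\lambda$, the basis element $p_u$ is a product of Pl\"ucker
coordinates, a power of $\delta^{-1}$, and the monomial in the $q_i$ of degree
$\lambda-\sh(u)$.
\end{proof}

\begin{Example}
For $\Pet_3$ and $\lambda=(2,1,0)$, the only monomial of shape $(1,1,1)$ is
$h_0^3$. A monomial of shape $(2,1,0)$ has first column $(0,0)$, $(0,1)$ or
$(1,1)$, and second column $(1)$ or $(2)$. So $R_\lambda$ has the basis
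\[
h_0^3,\qquad h_0^2\,h_j,\quad h_0h_1\,h_j,\quad(h_1^2-h_0h_2)\,h_j\qquad(j=1,2).
\]
These seven elements match the seven lattice points of the hexagon $P(\lambda)$.
\end{Example}

\section{The polytope and the toric degeneration}
We now prove Theorem \ref{main}, so we assume $\lambda_1>\cdots>\lambda_n\ge0$.
By Theorem \ref{basis} and Proposition \ref{number},
\begin{equation}\label{semigroup}
\Gamma_\lambda=\{(k,m)\in\Z_{\ge0}\times\Z^n_{\ge0}\mid\sh(h^m)\le k\lambda\}.
\end{equation}

\subsection{Comparison of the type with a linear map}
The map $\phi$ of (\ref{phi}) is a linear approximation of the type.

\begin{Lemma}\label{linear}
\begin{itemize}
\item[a)] If $m\in\Z^n_{\ge0}$, then $\phi(m)\in P_\gamma(\sh(h^m))$.
\item[b)] If $\mu\in\Z^n_{\ge0}$ is weakly decreasing in each block, then
$m=\phi^{-1}(\mu)$ lies in $\Z^n_{\ge0}$, and $\tp(h^m)=\mu$.
\end{itemize}
\end{Lemma}
\begin{proof}
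Consider a block of size $d$. An entry $j$ of a column of length $\ell$ satisfies
$d-j\ge\ell$, and hence
\[
\frac{1}{d-j}\,(1^{d-j},0^j)\le\frac1\ell\,(1^\ell,0^{d-\ell}).
\]
Sum this over all entries of all columns. We find that each block of $\phi(m)$ is
weakly decreasing and is at most the corresponding block of $\tp(h^m)$.
By Rado's theorem, $\phi(m)$ lies in the convex hull of $W_\gamma\tp(h^m)$.
This proves a).

For b), let $(\mu_1,\ldots,\mu_d)$ be one block of $\mu$, and put $\mu_{d+1}=0$.
The corresponding block of $m$ is given by $m_{d-i}=i(\mu_i-\mu_{i+1})$.
Its monomial is $\prod_i(h_{d-i}^{\,i})^{\mu_i-\mu_{i+1}}$, whose type is
$(\mu_1,\ldots,\mu_d)$ by Lemma \ref{insert}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} a)]
If $(k,m)\in\Gamma_\lambda$ and $k\ge1$, then $\phi(m/k)\in P_\gamma(\lambda)$
by Lemma \ref{linear} a). Conversely, let $v$ be a vertex of the rational polytope
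$P_\gamma(\lambda)$, and choose $k\ge1$ with $kv\in\Z^n$. The entries of $v$ are
at least $\lambda_n\ge0$. By Lemma \ref{linear} b) and (\ref{semigroup}), we have
$(k,\phi^{-1}(kv))\in\Gamma_\lambda$. Hence
$\Delta_\lambda=\phi^{-1}(P_\gamma(\lambda))$.

Let $\Gamma'\subset\Gamma_\lambda$ be generated by these finitely many elements,
one for each vertex. Let $\overline\Gamma$ be the set of all lattice points in the
cone spanned by $\Gamma'$. Then $\Gamma'\subset\Gamma_\lambda\subset\overline\Gamma$.
Each element of $\overline\Gamma$ is the sum of an element of $\Gamma'$ and a
lattice point in a fixed bounded set. So $\C[\overline\Gamma]$ is a finite module
over the Noetherian ring $\C[\Gamma']$. The same is then true of its submodule
$\C[\Gamma_\lambda]$, and $\Gamma_\lambda$ is finitely generated.
\end{proof}

\subsection{The flat family}
The passage from a) to b) is the usual Rees algebra construction \cite{An,CHV}.
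We include it for completeness.

\begin{proof}[Proof of Theorem \ref{main} b) and c)]
Put $A=\bigoplus_{k\ge0}R_{k\lambda}$, graded by $k$. Since $L_\lambda$ is ample,
$\Proj A=X_\gamma$. Choose generators $(k_i,m^i)$ of $\Gamma_\lambda$, and let
$g_i\in R_{k_i\lambda}$ be the standard monomial with $\ini(g_i)=h^{m^i}$.

Consider the finitely many vectors $m^i-m'$, where $h^{m'}$ is any other monomial
of $g_i$. They are all positive for the order $\succ$, so $0$ is not in their
convex hull. Hence some linear form $w:\Z^n\to\Z$ is positive on all of them.
Filter $A$ by the largest value of $w$ on the monomials of an element.

For each $(k,m)\in\Gamma_\lambda$, choose a product $g_{k,m}$ of the $g_i$ which has
degree $k$ and initial monomial $h^m$. These products form a basis of $A$.
The part of $g_{k,m}$ on which $w$ is largest is a nonzero multiple of the single
monomial $h^m$. Such parts cannot cancel in a linear combination of fixed degree
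$k$. Therefore the Rees algebra
\[
\widetilde A=\bigoplus_{e\in\Z}A_{\le e}\,t^e\subset A[t^{\pm1}]
\]
is a free $\C[t]$-module with the basis $g_{k,m}t^{w(m)}$. It is generated by $t$
and the elements $g_it^{w(m^i)}$, and it satisfies
\[
\widetilde A[t^{-1}]=A[t^{\pm1}],\qquad
\widetilde A/t\widetilde A\cong\C[\Gamma_\lambda].
\]
The family $\Proj\widetilde A\to{\mathbb A}^1$, formed with the grading by $k$,
proves b).

For c), note that each ratio $h_{b,j}/h_{1,0}$ is a rational function on
$X_\gamma$. It is thus a quotient of two elements of some $R_{k\lambda}$.
Taking initial monomials, we see that the group generated by $\Gamma_\lambda$
contains $\{0\}\times Q$, where $Q=\{m\in\Z^n\mid|m|=0\}$ is the root lattice.
It also contains an element with $k=1$, so it is the whole lattice
$\{(k,m)\mid|m|=k|\lambda|\}$. Hence the normalization of $\C[\Gamma_\lambda]$ is
$\C[\overline\Gamma]$. The normalization of $X_0$ is then the toric variety of
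$\Delta_\lambda$ for the lattice $Q$, that is, of $P_\gamma(\lambda)$ for the
lattice $\phi(Q)$.

The map $\phi$ preserves the sum of the coordinates. It has
$|\det\phi|=1/\prod_bn_b!$, and $\phi^{-1}$ has integer entries. Therefore
$\phi(Q)$ contains $Q$ with index $\prod_bn_b!$.
\end{proof}

\begin{Remark}
By c), the toric orbifold of \cite{HMSS} is the quotient of the normalization of
$X_0$ by a subgroup of its torus of order $|W_\gamma|$. If $\gamma$ has simple
roots, then $\phi$ is the identity and we recover $\Delta_\lambda=P(\lambda)$.
\end{Remark}

\section{The nilpotent case}\label{nil}
In this last section we take $\gamma=x^n$, so that there is one block with
variables $h_0,\ldots,h_{n-1}$. We describe the body by a flag of subvarieties,
and give the structure of the ring ${\mathcal R}$.

\subsection{The flag of Schubert intersections}
Setting $h_0=1$ identifies the open cell of $\Pet_n$ with $\C^{n-1}$.
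Let $E=\langle1,x,\ldots,x^{n-2}\rangle$. On this cell, the Schubert condition
$F_k\subset E$ reads
\[
h_{n-1}=h_{n-2}=\cdots=h_{n-k}=0 .
\]
The closures $Y_k$ of these coordinate subspaces form a flag
$\Pet_n\supset Y_1\supset\cdots\supset Y_{n-1}$, smooth at the point $Y_{n-1}$.
Its valuation assigns to a section the lexicographically smallest exponent
$(m_{n-1},\ldots,m_1)$ among its monomials.

\begin{Corollary}\label{pet}
For $\lambda_1>\cdots>\lambda_n\ge0$, the Newton--Okounkov body of
$(\Pet_n,L_\lambda)$ for the flag $Y_\bullet$ is the polytope in $\R^{n-1}$
defined by $m_1,\ldots,m_{n-1}\ge0$ and
\[
\sum_{j=1}^{n-1}\left(\frac{\min(k,n-j)}{n-j}-\frac kn\right)m_j
\ \le\ \lambda_1+\cdots+\lambda_k-\frac kn|\lambda|\qquad(1\le k<n).
\]
Its value semigroup is finitely generated.
\end{Corollary}
\begin{proof}
With one block, all monomials of a given $p_C$ have the same height, and the same
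holds for $p_u$. By Definition \ref{order}, the value of $p_u$ for the flag is then
the exponent of $u$ with $m_0$ omitted. These values are distinct on the basis of
$R_{k\lambda}$. So the value semigroup and the body are obtained from
$\Gamma_\lambda$ and $\Delta_\lambda$ by omitting $m_0$.

On $\Delta_\lambda$ we have $m_0=|\lambda|-\sum_{j\ge1}m_j$. The vector $\phi(m)$
is weakly decreasing exactly when $m_1,\ldots,m_{n-1}\ge0$. The remaining
inequalities express $\phi(m)\le\lambda$.
\end{proof}

\begin{Example}
For $\Pet_3$ and $\lambda=(a_1+a_2,a_2,0)$, the inequalities are
\[
m_1,m_2\ge0,\qquad m_1+4m_2\le4a_1+2a_2,\qquad m_1+m_2\le a_1+2a_2 .
\]
The vertices $(m_1,m_2)$ are $(0,0)$, $(a_1+2a_2,0)$, $(2a_2,a_1)$ and
$(0,a_1+a_2/2)$. The area is $(a_1^2+4a_1a_2+a_2^2)/2$, which is the lattice area
of the hexagon $P(\lambda)$.
\end{Example}

\begin{Example}
For $\Pet_4$, take $\lambda=(7,4,3,0)$ and $h^m=h_0^2h_1^6h_2^4h_3^2$. Then
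\[
\phi(m)=\left(\tfrac{13}2,\tfrac92,\tfrac52,\tfrac12\right)\le\lambda,
\qquad\sh(h^m)=(7,5,2,0)\not\le\lambda .
\]
So $m$ is a lattice point of $\Delta_\lambda$, but $(1,m)\notin\Gamma_\lambda$.
In fact $X_0$ cannot be normal for any $n\ge4$. Normality is an open condition in
flat projective families, and $\Pet_n$ is not normal.
\end{Example}

\subsection{Freeness over the $\tau$-functions}
The Pl\"ucker coordinate of the column $(n-i,\ldots,n-i)$ of length $i$ is
\[
\tau_i=\det(h_{n-i+c-a})_{0\le a,c<i}\in H^0(\Pet_n,L_{\varpi_i}),
\qquad\ini(\tau_i)=h_{n-i}^{\,i}.
\]
For $i<n$ and $h_0=1$ these are, up to sign, the rectangular Schur polynomials
which give the $\tau$-functions in \cite{CK}. Also $\tau_n=\delta$.

\begin{Corollary}
For $\Pet_n$, the ring ${\mathcal R}$ is a free module of rank $n!$ over
\[
\C[q_1,\ldots,q_{n-1},\tau_1,\ldots,\tau_{n-1},\tau_n^{\pm1}].
\]
A basis consists of the sections $p_v\in H^0(\Pet_n,L_{\sh(v)})$, where $v=h^m$
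and $0\le m_j<n-j$ for all $j$. The $q_i$ and $\tau_i$ are algebraically
independent, and ${\mathcal R}$ is Cohen--Macaulay.
\end{Corollary}
\begin{proof}
Division of the exponents with remainder writes each $u\in\M$ uniquely as
$u=v\prod_{i=1}^n(h_{n-i}^{\,i})^{c_i}$. Here $v$ is as stated, $c_i\ge0$ for
$i<n$, and $c_n\in\Z$. By Lemma \ref{insert},
\[
\sh(u)=\sh(v)+\sum_{i=1}^nc_i\varpi_i .
\]
For a given $\lambda$, there is exactly one monomial $q^e$ of degree
$\lambda-\sh(u)$ if $\sh(u)\le\lambda$, and there is none otherwise.
The products $p_v\tau^cq^e$ of degree $\lambda$ thus have as their initial
monomials all $u$ with $\sh(u)\le\lambda$, each occurring once.
By Theorem \ref{basis} they form a basis of $H^0(\Pet_n,L_\lambda)$.
This proves the freeness and the algebraic independence. A ring which is finite
and free over a regular ring is Cohen--Macaulay.
\end{proof}

\end{document}
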